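\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\tc}{\tilde c}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Local lens rigidity for magnetic systems]{An elementary proof of local lens rigidity for magnetic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorem that, in dimension at least three, the lens data near a strictly magnetic convex boundary point determine a conformal factor and a magnetic field near that point. In place of a pseudodifferential calculus, we test the data against one complex exponential, at the frequency where the Fourier--Laplace transform of the unknown is largest. The proof is self-contained. It uses neither the travel times nor the boundary values of the magnetic field.
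\end{abstract}
\maketitle

\section{Introduction and main result}

A \emph{magnetic system} on a manifold $M$ with boundary consists of a Riemannian metric $g$ and a closed 2-form $\Omega$. Its \emph{magnetic geodesics} are the unit speed solutions of
\[
\nabla_{\dot\g}\dot\g=Y\dot\g,\qquad\text{where }\ \langle Yv,w\rangle_g=\Omega(v,w).
\]
Write $\nu$ for the inward unit normal of $\p M$ and $\Lambda$ for its second fundamental form. The boundary is \emph{strictly magnetic convex} at $p$ if $\Lambda(v,v)>\langle Yv,\nu\rangle_g$ for every $v$ in the unit sphere $S_p\p M$ of $T_p\p M$. A magnetic geodesic that enters $M$ with a unit vector $(z,v)$ close to $S_p\p M$ then leaves after a short time $\ell(z,v)$, with a unit vector $L(z,v)$. One calls $L$ the \emph{scattering relation} and $(L,\ell)$ the \emph{lens data}. We fix a metric $g_0$ and ask whether these data, known near $S_p\p M$, determine the system $(c^2g_0,\Omega)$ near $p$.

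With data on the whole boundary, conformal rigidity goes back to Mukhometov and Romanov \cite{MR78} for simple metrics, and to \cite{DPSU07} for simple magnetic systems. Real-analytic magnetic systems are treated in \cite{HV11}. The local problem in the smooth category was solved by Stefanov, Uhlmann and Vasy \cite{SUV16} for $\Omega=0$, and by Zhou \cite{Zh18} in general. We prove Zhou's theorem in the following form, where tildes refer to the second system.

\begin{Theorem}\label{main}
Let $n=\dim M\ge3$, and let $(c^2g_0,\Omega)$ and $(\tc^2g_0,\tO)$ be smooth magnetic systems, with $c,\tc>0$, for which $\p M$ is strictly magnetic convex at $p$. Suppose that $c=\tc$ on $\p M$ near $p$ and that $L=\tilde L$ near $S_p\p M$. Then $c=\tc$ and $\Omega=\tO$ in a neighborhood of $p$ in $M$.
\end{Theorem}

\begin{Remark}
Theorem 1.1 of \cite{Zh18} has the same conclusion under two more hypotheses: $\ell=\tilde\ell$ near $S_p\p M$, and $\Omega,\tO$ have the same pullback to $\p M$ near $p$. So it is contained in Theorem \ref{main}. The boundary rigidity and global lens rigidity theorems of \cite{Zh18} are derived there from the local one. For $\Omega=\tO=0$ it was already known that $\ell$ is not needed \cite{SUV16}.
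\end{Remark}

The proofs in \cite{SUV16,Zh18} first determine the boundary jets of the unknowns and reduce to a weighted X-ray transform. They then follow Uhlmann and Vasy \cite{UV16}: a modified normal operator is shown to be an elliptic element of Melrose's scattering algebra, and is inverted by a parametrix with small error. See \cite{PSUZ19} for general matrix weights and \cite{HJS26,JR26} for recent accounts. The simplest version of the linear argument that we know is Vasy's \cite{Va20}, which constructs the parametrix in a semiclassical algebra adapted to a foliation.

Our proof has no boundary determination, no operator algebra and no parametrix. Suppose that the difference $f$ of the two force fields does not vanish near $p$. Multiply it by an exponential weight that is largest at $p$, and choose the frequency at which the Fourier transform of the product is maximal. At that frequency, every smooth coefficient may be replaced by its value at $p$ (Lemma \ref{freeze}). What remains is a computation for parabolas. Since only one frequency is considered, the cutoff on the curves can be an arbitrary test function, and no positivity has to be arranged. The tools are the inverse function theorem, Fourier inversion and one Gaussian integral. Unlike the microlocal method, the argument as given yields no stability estimate.

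Several ingredients are borrowed. Section \ref{reduction} combines Maupertuis' principle, used for magnetic systems in \cite{AZ15}, with a time-independent form of the Stefanov--Uhlmann identity \cite{SU98}. The auxiliary function $x$, the exponential weight and the restriction to almost tangent curves come from \cite{UV16}. The weight $e^{x/\e^2}$ with its parabolic scaling comes from \cite{Va20}. Parametrizing curves by their chords is standard, see \cite{FSU08}. The two cases in Section \ref{limit} correspond to the two ellipticity statements of \cite{UV16,Zh18}, and the use of parity and skew-symmetry at the end follows \cite{Zh18}. Lemma \ref{freeze} is a relative of Bernstein's inequality for band-limited functions. We have not seen it used for ray transforms.

Section \ref{reduction} derives an integral identity from the data, Section \ref{linear} solves the resulting linear problem, and Section \ref{nonlinear} concludes. No result from the papers above is used in the proofs.

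\section{Reduction to a weighted X-ray transform}\label{reduction}

Extend $g_0,c,\Omega,\tc,\tO$ smoothly across $\p M$ near $p$. The extensions of the two systems need not agree. Let $\rho$ be a boundary defining function, positive inside $M$. Strict convexity says that $(\rho\circ\g)''(0)<0$ for the magnetic geodesics of either system that start in $S_p\p M$. Complete $\rho$ to a chart $(\rho,y)$ centered at $p$, and use the coordinates
\[
z=(x,y)\in\R\times\R^{n-1},\qquad x=-\rho-\kappa|y|^2 .
\]
For small $\kappa>0$ we have $(x\circ\g)''(0)>0$ along those geodesics, and locally $M\subset\{x<0\}\cup\{0\}$. Tangent vectors are written $v=(\lambda,\omega)$, and $e_1=(1,0)$. Put
\[
\cA=\{\omega\in\R^{n-1}:1<|\omega|<2\},\qquad
\Sigma=\{(z,v):z=0,\ \lambda=0,\ \omega\in\overline\cA\}.
\]

We change the time parameter so that the unknowns enter as a force. If $v$ is the velocity of a magnetic geodesic of $(c^2g_0,\Omega)$, the conformal change formula for the connection gives
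\[
\nabla^0_vv+2(v\log c)v=Yv+c^{-3}\grad_0c,
\]
where the index $0$ refers to $g_0$. Multiplying by $c^4$, we see that the same curve, traversed with velocity $\dot\Gamma=c^2v$, satisfies
\begin{equation}\label{newton}
\nabla^0_{\dot\Gamma}\dot\Gamma=g_0^{-1}\big(c\,dc+\Omega(\dot\Gamma,\cdot)\big),\qquad |\dot\Gamma|_0=c .
\end{equation}
Let $V$ be the vector field on the tangent bundle defined by the differential equation in \eqref{newton}, and let $\tilde V$ be that of the second system. Then
\begin{equation}\label{difference}
V-\tilde V=g_0^{-1}(E+Bv)\cdot\p_v,\qquad E=c\,dc-\tc\,d\tc,\quad Bv=(\Omega-\tO)(v,\cdot).
\end{equation}
In our coordinates $E$ is a vector and $B$ is a skew-symmetric matrix.

At $z=0$ and $v\neq0$ we have $\tilde V(z\cdot v)=|v|^2\ne0$. Hence the $\tilde V$-orbit of a nearby point $(z,v)$ meets the hypersurface $\{z\cdot v=0\}$ at a unique small time, which depends smoothly on $(z,v)$. Let $P(z,v)\in\R^n$ be its velocity at that time. Then $\tilde VP=0$ and $P(0,v)=v$, so the matrix $A=(\p_vP)g_0^{-1}$ is invertible near these points.

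It is convenient to allow all speeds. For $(z,v)$ near $\Sigma$, put $r=r(z,v)=|v|_0/c(z)$, let $\Gamma$ solve \eqref{newton} with initial data $(z,v/r)$, and set
\[
\g_{z,v}(t)=\Gamma(rt),\qquad W(z,v,t)=A(z,v/r)^{-1}A\big(\Gamma(rt),\dot\Gamma(rt)\big).
\]
These are smooth near $\Sigma\times\{0\}$, and
\begin{equation}\label{hyp}
\begin{gathered}
\g_{z,v}(0)=z,\qquad \dot\g_{z,v}(0)=v,\qquad W(z,v,0)=I,\qquad r>0,\\
\alpha(\omega):=\tfrac12\,e_1\cdot\ddot\g_{0,(0,\omega)}(0)>0\quad\text{for }\omega\in\overline\cA .
\end{gathered}
\end{equation}
From now on we keep $E$ and $B$ on the part of $M$ in a small closed ball about $p$, and set them equal to zero elsewhere. They may be discontinuous.

\begin{Proposition}\label{identity}
Under the hypotheses of Theorem \ref{main}, for every small $T>0$ and all $(z,v)$ sufficiently close to $\Sigma$, the curve $\g=\g_{z,v}$ satisfies
\begin{equation}\label{ray}
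\int_{-T}^{T}W(z,v,t)\Big(r(z,v)E(\g(t))+B(\g(t))\dot\g(t)\Big)\,dt=0 .
\end{equation}
\end{Proposition}

\begin{proof}
For small $T$ and $(z,v)$ near $\Sigma$, the function $\rho\circ\g$ is strictly concave on $[-T,T]$. When $(z,v)\in\Sigma$, it is negative for $t\ne0$. So the times at which $\g$ lies in $M$ form an interval, which shrinks to $0$ as $(z,v)$ approaches $\Sigma$. If this interval is empty or a point, there is nothing to prove.

Otherwise it gives an arc $\Gamma:[t_-,t_+]\to M$ that joins boundary points and enters in a direction close to $S_p\p M$. The $\tilde V$-orbit with the same initial data also leaves $M$ after a short time, by the same concavity argument. Since $L=\tilde L$, and $c=\tc$ on $\p M$, it leaves at the point $\Gamma(t_+)$ with velocity $\dot\Gamma(t_+)$. As $P$ is constant on this orbit, it takes the same value at the two ends of $(\Gamma,\dot\Gamma)$. By \eqref{difference} and $\tilde VP=0$,
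\[
0=\int_{t_-}^{t_+}(VP)(\Gamma,\dot\Gamma)\,dt=\int_{t_-}^{t_+}A(\Gamma,\dot\Gamma)\,(E+B\dot\Gamma)\,dt .
\]
Rescale time by $r$ and multiply by $A(z,v/r)^{-1}$ to get \eqref{ray}.
\end{proof}

\section{Local injectivity of the transform}\label{linear}

The linear problem uses nothing about the curves and weights except \eqref{hyp}.

\begin{Proposition}\label{injective}
Let $n\ge3$, and let $\g,W,r$ be smooth near $\Sigma\times\{0\}$ and satisfy \eqref{hyp}. Let $f=[E,B]$ be a pair of integrable functions on $\R^n$, with values in vectors and in skew-symmetric matrices, and with compact support in $\{x<0\}\cup\{0\}$. Suppose that for every small $T>0$, \eqref{ray} holds for almost all $(z,v)$ near $\Sigma$. Then $f=0$ near $0$.
\end{Proposition}

The proof occupies this section. \emph{We assume that $0\in\supp f$ and derive a contradiction.} We write $\hat f(\zeta)=\int e^{-i\zeta\cdot z}f\,dz$ and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. The dot product is complex bilinear.

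\subsection{The frequency of largest amplitude}

For $0<\e<1$ put
\[
R=\diag(\e,1,\dots,1),\qquad D=\e R^{-1}=\diag(1,\e,\dots,\e),\qquad f_\e=e^{x/\e^2}[RE,\,RBR].
\]
The function $\hat f_\e$ is continuous, tends to zero at infinity, and is not identically zero. So $|\hat f_\e|$ attains its maximum $\mu_\e>0$ at some $\zeta_\e\in\R^n$.

\begin{Lemma}\label{freeze}
If $m_\e$ are smooth matrix functions bounded in $C^{n+1}(\R^n)$ uniformly in $\e$, then
\[
\int e^{-i\zeta_\e\cdot z}m_\e(z)f_\e(z)\,dz=m_\e(0)\hat f_\e(\zeta_\e)+o(\mu_\e)\qquad\text{as }\e\to0 .
\]
\end{Lemma}

\begin{proof}
The Fourier transform of a product is a convolution, so
\begin{equation}\label{conv}
\big|\widehat{\phi f_\e}(\zeta)\big|\le\|\hat\phi\|_{L^1}\,\mu_\e\qquad\text{for }\phi\in C_c^\infty,\ \zeta\in\R^n .
\end{equation}
The norm $\|\hat\phi\|_{L^1}$ is unchanged by dilations of $\phi$. It is at most $C\|\phi\|_{C^{n+1}}$ if $\phi$ is supported in the unit ball.

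First we show that $\mu_\e$ is not exponentially small. Let $0<\tau<1$. Since $0\in\supp f$, there is a scalar $\phi\in C_c^\infty(\{|z|<\tau/2\})$ with $\int\phi f\neq0$. Applying \eqref{conv} to $e^{-x/\e^2}\phi$ at $\zeta=0$ gives
\[
\e^2\Big|\int\phi f\,dz\Big|\le C\e^{-2n-2}e^{\tau/(2\e^2)}\mu_\e .
\]
Hence $e^{-\tau/\e^2}=o(\mu_\e)$ for every $\tau>0$.

Now fix a cutoff $\theta$ supported in the unit ball and equal to $1$ near $0$. For $0<\delta<1$, split $m_\e-m_\e(0)$ using $\theta(z/\delta)$ and $1-\theta(z/\delta)$. After dilation, the first piece is $\theta(z)(m_\e(\delta z)-m_\e(0))$, whose $C^{n+1}$ norm is at most $C\delta$. By \eqref{conv} it contributes at most $C\delta\mu_\e$. Where the second piece meets $\supp f$, we have $x\le-\tau$ for some $\tau=\tau(\delta)>0$. So it contributes $O(e^{-\tau/\e^2})=o(\mu_\e)$. Let $\e\to0$ and then $\delta\to0$.
\end{proof}

Put $\eta_\e=\e R\zeta_\e$. We let $\e\to0$ along a sequence for which
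\[
\hat f_\e(\zeta_\e)/\mu_\e\to f_*=[E_*,B_*],
\]
and for which either $\eta_\e$ converges, or $|\eta_\e|\to\infty$ and $\eta_\e/|\eta_\e|$ converges. Here $E_*$ is a complex vector, $B_*^T=-B_*$, and $|f_*|=1$. We shall show that $f_*=0$.

\subsection{Testing with an exponential}

Call the initial point of a curve $z_0$. For fixed $t$, consider the change of variables
\[
(z_0,v)\mapsto(z,q),\qquad z=\g_{z_0,v}(t),\quad q=(z-z_0)/t .
\]
It is smooth in $(z_0,v,t)$ and is the identity at $t=0$. So it is a diffeomorphism on a compact neighborhood of $\Sigma$ for $|t|\le T$, if $T$ is small. Let $J$ be the Jacobian of its inverse. By Taylor's formula,
\[
z_0=z-tq,\qquad v=q-ta,\qquad \dot\g_{z_0,v}(t)=q+tb,\qquad W=I+tW_1,
\]
where $a,b,W_1$ are smooth functions of $(z,q,t)$. At $t=0$ we have $J=1$ and $a=b=\frac12\ddot\g_{z,q}(0)$. By \eqref{hyp} we may shrink the neighborhood and $T$ so that $a_1\ge\alpha_0$ for a constant $\alpha_0>0$.

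Let $\chi\in C_c^\infty(\R\times\cA)$ be arbitrary, and let $\psi\in C_c^\infty(\R^n)$ have small support, with $\psi(0)=1$. For small $\e$, the function $\psi(z_0)\chi(R^{-1}v)$ is supported in the interior of the set where both \eqref{ray} and the change of variables are valid. Multiply \eqref{ray}, for the curve $\g_{z_0,v}$, by
\[
e^{(e_1/\e^2-i\zeta_\e)\cdot z_0}\,\psi(z_0)\,\chi(R^{-1}v)\,R
\]
and integrate in $(z_0,v)$. Change to the variables $(z,q)$, and then put $t=\e s$ and $q=Ru$. We have
\begin{gather*}
(e_1/\e^2-i\zeta_\e)\cdot z_0=x/\e^2-i\zeta_\e\cdot z-su_1+is\eta_\e\cdot u,\\
R^{-1}v=u-sDa,\qquad R^{-1}\dot\g=u+sDb,\qquad RWR^{-1}=I+sRW_1D .
\end{gather*}
The result is the exact identity
\begin{equation}\label{tested}
\int e^{-i\zeta_\e\cdot z}m_\e(z)f_\e(z)\,dz=0,\qquad
m_\e(z)=\iint e^{is\eta_\e\cdot u}\,k_\e(z,s,u)\,du\,ds .
\end{equation}
Here $k_\e$ is the linear map that acts on a pair $[E,B]$ by
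\[
k_\e(z,s,u)[E,B]=\psi(z_0)\,J\,\chi(u-sDa)\,e^{-su_1}\,(I+sRW_1D)\big(rE+B(u+sDb)\big).
\]
The functions $z_0,J,r,a,b,W_1$ are evaluated at $(z,q,t)=(z,Ru,\e s)$. We extend $k_\e$ by zero, in particular to $|s|>T/\e$. For each $s$ it is smooth in $(z,u)$.

\begin{Lemma}\label{vanish}
For every $\chi\in C_c^\infty(\R\times\cA)$, we have $\langle\eta_\e\rangle\,m_\e(0)f_*\to0$.
\end{Lemma}

\begin{proof}
On the support of $k_\e$ we have $u=sDa+O(1)$. Therefore $|u|\le C\langle s\rangle$ and $su_1\ge\alpha_0s^2-C|s|$. Each derivative in $z$ or $u$ costs at most a factor $C\langle s\rangle$. So, uniformly in $\e$,
\begin{equation}\label{bounds}
|\p_{z,u}^\beta k_\e|\le C_\beta\, e^{-\alpha_0s^2/2},\qquad
|\p_z^\beta\hat k_\e(z,s,\xi)|\le C_\beta\langle s\rangle^{-2}\langle\xi\rangle^{-2},
\end{equation}
where $\hat k_\e$ is the Fourier transform in $u$. The second bound follows from the first by integrating by parts twice. Since $m_\e(z)=\int\hat k_\e(z,s,-s\eta_\e)\,ds$, we get
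\[
|\p^\beta m_\e|\le C_\beta\int\langle s\rangle^{-2}\langle s\eta_\e\rangle^{-2}\,ds\le C'_\beta\langle\eta_\e\rangle^{-1}.
\]
Apply Lemma \ref{freeze} to $\langle\eta_\e\rangle m_\e$, use \eqref{tested}, and divide by $\mu_\e$.
\end{proof}

\subsection{Passing to the limit}\label{limit}

Write $u=(\lambda,\omega)$ and take $z=0$. As $\e\to0$, we have $R\to\diag(0,1,\dots,1)$ and $D\to\diag(1,0,\dots,0)$. Hence $Da$ and $Db$ tend to $\alpha(\omega)e_1$, and $RW_1D$ tends to a matrix $K(\omega)$ whose nonzero entries lie in the first column, below the diagonal. Because $(B_*)_{11}=0$,
\begin{equation}\label{nil}
K^2=0,\qquad KB_*e_1=0 .
\end{equation}
Abbreviate $r(0,(0,\omega))$ to $r(\omega)$. Then $k_\e(0,s,u)$ converges, locally uniformly in $(s,u)$, to $k_0(s,u)$, where
\[
k_0(s,u)f_*=\chi(u-s\alpha e_1)\,e^{-s\lambda}\,(I+sK)\big(rE_*+B_*(u+s\alpha e_1)\big)
\]
and $\alpha,K,r$ depend only on $\omega$. The bounds \eqref{bounds} justify dominated convergence in the next proof.

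\begin{Lemma}\label{plane}
There is a set of vectors $v=(\lambda,\omega)\in\mathbb C\times\cA$, symmetric under $v\mapsto-v$ and spanning a hyperplane of $\mathbb C^n$, on which
\begin{equation}\label{algebra}
r(\omega)E_*+B_*v=0 .
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Case 1: $|\eta_\e|\to\infty$ and $\eta_\e/|\eta_\e|\to\sigma$.} Rescaling $s$ and using Fourier inversion in one variable, we find
\[
|\eta_\e|\,m_\e(0)=\int\hat k_\e\Big(0,\frac{s}{|\eta_\e|},-\frac{s\eta_\e}{|\eta_\e|}\Big)ds
\ \longrightarrow\ \int\hat k_0(0,-s\sigma)\,ds=2\pi\int_{\sigma^\perp}k_0(0,u)\,du .
\]
By Lemma \ref{vanish}, $\int_{\sigma^\perp}\chi(u)(rE_*+B_*u)\,du=0$ for every $\chi$. So \eqref{algebra} holds on $\sigma^\perp\cap(\R\times\cA)$. This set is symmetric and open in $\sigma^\perp$. Since $n\ge3$, it contains a vector of the form $(0,\omega)$. Hence it is nonempty and spans $\sigma^\perp$.

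\emph{Case 2: $\eta_\e\to\eta$.} Lemma \ref{vanish} gives $\iint e^{is\eta\cdot u}k_0(s,u)f_*\,du\,ds=0$. Put $\sigma=e_1-i\eta$ and substitute $u=v+s\alpha e_1$, which has Jacobian one. As $\chi$ is arbitrary, for every $v\in\R\times\cA$ we obtain
\[
\int_\R e^{-s\,\sigma\cdot v-\alpha\sigma_1s^2}\,(I+sK)\big(rE_*+B_*(v+2s\alpha e_1)\big)\,ds=0 .
\]
The exponential is a Gaussian, since $\operatorname{Re}\sigma_1=1$. The factor after it is affine in $s$, by \eqref{nil}. So the integral is a nonzero multiple of the value of that factor at the complex critical point $s_*=-\sigma\cdot v/(2\alpha\sigma_1)$. The matrix $I+s_*K$ is invertible, again by \eqref{nil}. Thus \eqref{algebra} holds at
\[
v+2s_*\alpha e_1=v-\frac{\sigma\cdot v}{\sigma_1}\,e_1 .
\]
These are exactly the vectors of $\mathbb C\times\cA$ that are annihilated by $\sigma$. They form a symmetric set spanning $\sigma^\perp$.
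\end{proof}

\begin{proof}[End of the proof of Proposition \ref{injective}]
Adding \eqref{algebra} at $v$ and at $-v$ gives $(r(\omega)+r(-\omega))E_*=0$, so $E_*=0$. Then $B_*$ vanishes on a hyperplane and has rank at most one. A skew-symmetric matrix has even rank, so $B_*=0$. This contradicts $|f_*|=1$.
\end{proof}

\begin{Remark}
The hypothesis $n\geq 3$ enters only in Case 1. It cannot be dropped for general smooth weights \cite{Bo11}.
\end{Remark}

\begin{Remark}
It matters that both indices of $B$ are rescaled. If only the velocity index is rescaled, the limit need not be skew-symmetric. For $\sigma=(0,\sigma')$, the matrix with first row $\sigma$ and all other rows zero then satisfies \eqref{algebra} with $E_*=0$. As far as we can see, this matrix is also admissible at the artificial boundary in Lemma 3.2 of the arXiv version of \cite{Zh18}, so that lemma appears to need a further argument at these frequencies.
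\end{Remark}

\section{Uniqueness for the non-linear problem}\label{nonlinear}

\begin{proof}[Proof of Theorem \ref{main}]
The pair $[E,B]$ of Section \ref{reduction} is bounded and has compact support in $\{x<0\}\cup\{0\}$. By Propositions \ref{identity} and \ref{injective}, it vanishes almost everywhere near $p$. Since it is continuous on $M$ near $p$, we have $\Omega=\tO$ and $d(c^2-\tc^2)=0$ on a connected neighborhood of $p$ in $M$. As $c(p)=\tc(p)$, it follows that $c=\tc$ there.
\end{proof}

\end{document}
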